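\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\bb}{\mathfrak{b}}

\title{On extensions of automatically continuous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study automatic continuity of torsion-free extensions. We prove it for torsion-free groups of any cardinality which are built from free groups, and finitely many groups of bounded exponent, by a transfinite ascending series.

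We then show that automatic continuity itself does not pass to torsion-free finite extensions. The Hawaiian earring group has a noncommutatively slender subgroup of each prime index. Moreover there is, in ZFC, a torsion-free group of cardinality $\aleph_1$ which is neither n- nor cm-slender but has a subgroup of index two with both properties.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how far automatic continuity is inherited by torsion-free extensions. A group $G$ is \emph{cm-slender} (respectively \emph{lcH-slender}) if all homomorphisms to $G$ from completely metrizable (respectively locally compact Hausdorff) groups have open kernel. It is \emph{n-slender} if each homomorphism from the Hawaiian earring group $\HEG$ to $G$ depends on only finitely many letters.

Free groups have these properties by work of Higman \cite{H} and Dudley \cite{Du}, and many more examples appear in \cite{E,ConCor}. Corson and Kazachkov \cite[Theorem A]{CK} added the torsion-free virtually poly-free groups. Their proof uses conditions, denoted (*) and (**), which pass to torsion-free finite extensions and which require cardinality less than $2^{\aleph_0}$. More recently Conner, Corson and Kent \cite{CCK} treated torsion-free residually finite groups, under the same bound on cardinality. Our first result needs no such bound and allows series of any ordinal length.

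\begin{bigtheorem}\label{series}
Let $G$ be a torsion-free group with an ascending series. Suppose that finitely many of the factors have bounded exponent, and that every other factor either has a Dudley norm or is countable and torsion-free with finite roots. Then $G$ is n-, cm-, and lcH-slender.
\end{bigtheorem}

Free groups and right-angled Artin groups have Dudley norms \cite{Du,CK}, so this includes all torsion-free virtually poly-free groups. The word ``finitely'' cannot be removed, as $\Q$ shows.

One would like to discard the hypothesis on the factors and prove that \emph{a torsion-free virtually slender group is slender}. For lcH-slenderness this follows from the classification of Corson and Varghese \cite{CV}. For the other two notions it is false. Write $\Fh$ for the inverse limit of the free groups of finite rank. This is a torsion-free Polish group containing $\HEG$, and it is neither n- nor cm-slender.

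\begin{bigtheorem}\label{earring}
For every prime $p$ the group $\Fh$ has a normal subgroup of index $p$ which is n-, cm-, and lcH-slender. So does $\HEG$.
\end{bigtheorem}

Slenderness is often better behaved below the continuum, as in \cite[Theorem B]{CK} and \cite{CCK}. Our main construction shows that here the failure occurs already at the first uncountable cardinal.

\begin{bigtheorem}\label{alephone}
For every prime $p$ there is a torsion-free group of cardinality $\aleph_1$ which is neither n- nor cm-slender, and which has a normal subgroup of index $p$ that is n-, cm-, and lcH-slender.
\end{bigtheorem}

No extra set-theoretic axiom is used. We do not treat finite extensions of general countable slender groups here. As consequences, we determine which quotients always preserve slenderness (Corollary \ref{quotients}), and we find a countable slender group which fails (*), settling a point left open in \cite[Section 3]{CK} (Corollary \ref{star}).

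Section \ref{Background} collects background. Theorems \ref{series}, \ref{earring} and \ref{alephone} are proved in Sections \ref{SA}, \ref{SB} and \ref{SC}.

\section{Some background}\label{Background}

Let $F_m$ be free on $a_0,\dots,a_{m-1}$, let $\Fh=\varprojlim F_m$, and let $\pi_m:\Fh\to F_m$ be the projection. The subgroup $\HEG$ consists of the elements given by infinite words in which each letter occurs finitely often. Its subgroup $\HEG^m$ consists of the words omitting $a_0,\dots,a_{m-1}$. By a \emph{neighborhood} in $\HEG$ we mean one of the $\HEG^m$. In a topological group we mean an open neighborhood of $1$.

If $K\le\Fh$ is finitely generated, the ranks of the groups $\pi_m(K)$ stabilize. By the Hopf property, $\pi_m$ is injective on $K$ for large $m$. Thus $\Fh$ is locally free. If $\pi_m(x)\ne1$, the cyclic centralizers of the $\pi_n(x)$, $n\ge m$, inject into that of $\pi_m(x)$. So abelian subgroups of $\Fh$ are cyclic.

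A \emph{test map} is a homomorphism $\phi:H\to G$, with $H$ completely metrizable or equal to $\HEG$, whose kernel contains no neighborhood. We call $G$ \emph{slender} if it receives no test map, that is, if it is n- and cm-slender. We use the following known facts.
\begin{itemize}
\item[(F1)] Free groups are slender \cite{H,Du}.
\item[(F2)] Slender groups are lcH-slender \cite{CV}.
\item[(F3)] If $\phi:H\to G$ is a test map and $|G|<2^{\aleph_0}$, then $\phi(U)$ is the same subgroup for all small neighborhoods $U$ (see \cite[Section 3]{CK}).
\end{itemize}

The next lemma is the usual diagonal construction; compare \cite[Section 3]{CK}.

\begin{lemma}\label{diagonal}
Let $H$ be completely metrizable or $\HEG$. Choose recursively neighborhoods $U_n$, elements $h_n\in U_n$ and integers $k_n\ge1$. If each $U_{n+1}$ is small enough in terms of the earlier choices, then the $U_n$ form a base, all ordered products $\prod_{n\in A}h_n$ with $A\subseteq\omega$ exist, and there are $x_n\in U_n$ with $x_n=h_nx_{n+1}^{k_n}$.
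\end{lemma}

\begin{proof}
In $\HEG$ these elements are given by infinite words. In the metric case put $f_n(x)=h_nx^{k_n}$, and require $f_n(\overline{U_{n+1}})\subseteq U_n$. Require also that the following sets have diameter at most $2^{-n}$: the sets $f_j\circ\dots\circ f_n(\overline{U_{n+1}})$ for $j\le n$, and the sets $uU_{n+1}$ for subproducts $u$ of $h_0\cdots h_n$. Then the products converge, and we take $x_j=\lim_nf_j\circ\dots\circ f_n(1)$.
\end{proof}

For actions on trees we follow \cite{Se}. Translation length is denoted by $\ell$.

\begin{lemma}\label{descent}
Suppose $k_n\to\infty$ and $y_n=hy_{n+1}^{k_n}$ in a group acting on a tree, where each $y_n$ is trivial or hyperbolic. Then $h$ and all $y_n$ are trivial. In particular this holds for any solution in a free group.
\end{lemma}

\begin{proof}
Put $|x|=d(v,xv)$ for a fixed vertex $v$. A hyperbolic $y$ satisfies $|y^k|\ge|y|+k-1$. So for large $n$, if $y_{n+1}\neq1$ then $|y_n|>|y_{n+1}|$. Hence $y_n=1$ for all large $n$, and the claim follows.
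\end{proof}

\section{Theorem \ref{series}}\label{SA}

A \emph{Dudley norm} is an integer-valued length function $L$ with $L(g^k)\ge\max\{k,L(g)\}$ for $g\ne1$ and $k\geq1$. A group has \emph{finite roots} if each element has finitely many roots. Call a group \emph{tame} if it has a Dudley norm, or is countable and torsion-free with finite roots. Tame groups are torsion-free and do not contain $\Q$. The following argument goes back to \cite{Du,ConCor}.

\begin{lemma}\label{tame}
For a tame group $Q$ there are integers $\mu(q_0,\dots,q_n)$ such that no system $y_n=q_ny_{n+1}^{k_n}$, with all $q_n\ne1$ and $k_n\ge\mu(q_0,\dots,q_n)$, has a solution in $Q$.
\end{lemma}

\begin{proof}
Call a set \emph{bounded} if it has bounded norm or is finite, according to the case. The translates and the set of roots of a bounded set are bounded. A bounded set contains no nontrivial $k$-th power for large $k$. Write $Q$ as an increasing union of bounded sets $X_n$.

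As $y_0$ ranges over $X_n$ and $k_0,\dots,k_{n-1}$ vary, the possible values of $q_n^{-1}y_n$ form a bounded set. Choose $\mu(q_0,\dots,q_n)$ so that this set contains no nontrivial $k$-th power with $k\ge\mu(q_0,\dots,q_n)$. In a solution we then have $y_{n+1}=1$ for all large $n$. This forces $q_n=1$ for large $n$.
\end{proof}

Let $(G_\alpha)_{\alpha\le\lambda}$ be a series as in Theorem \ref{series}. Thus $G_0=1$, $G_\alpha\trianglelefteq G_{\alpha+1}$, unions are taken at limits, and $G_\lambda=G$. The elements of $G_{\alpha+1}\setminus G_\alpha$ have \emph{level} $\alpha$. Call a level \emph{exceptional} if its factor is not tame. Suppose there are $r$ exceptional levels, with common exponent $d$, and put $D=d^r$.

Taking a $d$-th power lowers an exceptional level, while powers preserve all other levels. Hence a nontrivial $D$-th power has nonexceptional level.

\begin{lemma}\label{stay}
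If $g_n\in G_\beta$ and $D(n+2)$ divides $k_n$ for all $n$, then every solution of $y_n=g_ny_{n+1}^{k_n}$ in $G$ lies in $G_\beta$.
\end{lemma}

\begin{proof}
Suppose $y_m\notin G_\beta$. For $n\ge m$ we get $y_n\notin G_\beta$, so $y_n$ has the same level as the $D$-th power $y_{n+1}^{k_n}$. This level is nonexceptional, and it follows that it does not depend on $n\geq m$. In the corresponding factor the $y_n$ are nontrivial and satisfy $y_n=y_{n+1}^{k_n}$. They generate a copy of $\Q$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
By (F2) it suffices to rule out a test map $\phi$. Let $\alpha>0$ be least such that $\phi(U)\cap G_\alpha\ne1$ for every neighborhood $U$.

Suppose $\alpha=\beta+1$. Choose $U$ with $\phi(U)\cap G_\beta=1$, and $V\subseteq U$ with $V^d\subseteq U$. A nontrivial $g\in\phi(V)\cap G_\alpha$ has $g^d\notin G_\beta$, so $G_\alpha/G_\beta$ is tame. Apply Lemma \ref{diagonal} with $\phi(h_n)\in G_\alpha\setminus G_\beta$, taking for $k_n$ a multiple of $D(n+2)$ as large as Lemma \ref{tame} demands. By Lemma \ref{stay} the elements $\phi(x_n)$ lie in $G_\alpha$. Their images in $G_\alpha/G_\beta$ contradict Lemma \ref{tame}.

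Suppose $\alpha$ is a limit. Apply Lemma \ref{diagonal} with $1\ne g_n=\phi(h_n)\in G_\alpha$ and $k_n=D(n+2)$. Along the way choose increasing $\beta_n<\alpha$, above all exceptional levels less than $\alpha$, so that
$$g_n\in G_{\beta_n}\quad\text{and}\quad\phi(U_{n+1})\cap G_{\beta_n}=1.$$
Each $G_{\beta_n}$ is closed under roots in $G_\alpha$. The $\beta_n$ are cofinal in $\alpha$, because $\alpha$ is minimal and the $U_n$ form a base. The elements $y_n=\phi(x_n)$ lie in $G_\alpha$ by Lemma \ref{stay}, so $y_0\in G_{\beta_m}$ for some $m$. Closure under roots gives $y_{n+1}\in G_{\beta_n}\cap\phi(U_{n+1})=1$ for all $n\ge m$. Hence $g_{m+1}=1$, a contradiction.
\end{proof}

\section{Theorem \ref{earring}}\label{SB}

Fix a prime $p$ for the rest of the paper. For $g$ in a free group, let $\|g\|\le\infty$ be the least number of $p$-th powers and commutators with product $g$. The next proof adapts the gap-counting method of Rhemtulla \cite{Rh}. The point is that one word works for all pairs $a,b$.

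\begin{lemma}\label{word}
For each $n$ there is a word $w$ such that $\|w(a,b)\|\ge n$ whenever $a,b$ are noncommuting elements of a free group.
\end{lemma}

\begin{proof}
Let $A$ be the axis of $a$ in the Cayley tree and let $\ell=\ell(a)$. Orient the translates of $A$ equivariantly. Since the action is free, distinct translates share fewer than $\ell$ edges. We have $bA\neq A$. Take as base point a vertex $o\in A$ nearest to $bA$.

A \emph{run} in a geodesic is its intersection with a translate of $A$, provided this has length at least $2\ell$. It is positive or negative according to orientation. Let $c(g)\in\bigoplus_t\Z$ record, for each $t$, the signed number of runs of length $t$ in $[o,go]$. A point lies in at most two runs, so cutting a geodesic changes this count by at most $6$ in $\ell^1$-norm. Thus
$$c(g^{-1})=-c(g),\qquad|c(gh)-c(g)-c(h)|_1\le18.$$
If $\nu(g)$ is the number of coordinates of $c(g)$ not divisible by $p$, it follows that $\nu(g)\le72p\|g\|$.

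Put $u=ba^3b^{-1}$ and $s=a^2ua^2$. The geodesic $[o,uo]$ has length at least $3\ell$, and shares fewer than $\ell$ edges with each of $A$ and $uA$. Read geodesics from $o$ as reduced words. Then $a$ is cyclically reduced, $s$ begins and ends with $a$, and no run contains a whole copy of $s$. For a multiple $M$ of $p$ let
$$w=a^3\,s\,a^4\,s\cdots s\,a^{M+3}.$$
This word is reduced as written and has $M$ copies of $s$.

Each displayed block $a^i$ lies in its own run. For the $M-1$ inner blocks this run has length $i\ell+\delta$, with $\delta$ independent of $i$. Any other run overlaps the runs of the blocks in fewer than $\ell$ edges. It therefore lies strictly inside a copy of $s$, and it recurs in all $M$ copies. Such runs contribute $0$ modulo $p$. The two outer blocks affect at most two coordinates, so $\nu(w)\ge M-3$. Now take $M$ large.
\end{proof}

For $x\in\Fh$ put $\|x\|=\sup_m\|\pi_m(x)\|$. This function is subadditive, invariant under conjugation and inversion, and lower semicontinuous. It is finite on $\Fh^p[\Fh,\Fh]$. Let $V=\Fh/\Fh^p[\Fh,\Fh]$, a vector space over $\Z/p$.

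\begin{lemma}\label{many}
If $u_n\to1$ in $\Fh$ and $\|u_n\|\ge n$, then the products $u_A=\prod_{n\in A}u_n$ have $2^{\aleph_0}$ distinct images in $V$.
\end{lemma}

\begin{proof}
The set $C_k=\{(A,A')\mid\|u_Au_{A'}^{-1}\|\le k\}$ is closed in $2^\omega\times2^\omega$. If it had interior, it would contain $(S,S')$ and $(S\cup\{n\},S')$ for some finite $S,S'$ and all large $n$. This would give $\|u_n\|\le2k$. So $\bigcup_kC_k$ is meager. By Mycielski's theorem \cite[19.1]{Ke}, there is a perfect set no two distinct members of which form a pair in $\bigcup_kC_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{earring}]
There are at most $2^{\aleph_0}$ sequences as in Lemma \ref{many}. By transfinite recursion choose one product $u_A$ for each, so that the chosen images in $V$ are linearly independent. Let $\chi:\Fh\to\Z/p$ take the value $1$ on all chosen products, and put $N=\ker\chi$.

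Suppose $\phi:H\to N$ is a test map. By (F1) each $\pi_m\circ\phi$ kills a neighborhood, so $\phi$ respects the infinite products of Lemma \ref{diagonal}. Every neighborhood contains two elements with noncommuting images. Otherwise the subgroup it generates would have cyclic image, contrary to (F1).

By Lemma \ref{word}, every neighborhood therefore contains elements $h$ with $\|\phi(h)\|$ as large as we please. Lemma \ref{diagonal} now gives a sequence $u_n=\phi(h_n)$ as in Lemma \ref{many} with every $u_A$ in $N$. This contradicts the choice of $\chi$, so $N$ is slender.

Since $\HEG$ is not n-slender, it is not contained in $N$. Hence $N$ has index $p$ in $\Fh$, and $N\cap\HEG$ has index $p$ in $\HEG$.
\end{proof}

\section{Theorem \ref{alephone}}\label{SC}

We first reduce the failure of slenderness to the solvability of certain systems of equations. We then show how to solve all such systems over a countable group in a larger countable group, while keeping the solutions of a few special systems out of a subgroup of index $p$. The example is obtained by repeating this step $\omega_1$ times.

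\begin{definition}
A \emph{telescopic system} over $G$ consists of disjoint finite sets of variables $X_0,X_1,\dots$ and, for each $x\in X_n$, one equation $x=w_x$ with $w_x\in G*F(X_{n+1})$.
\end{definition}

Systems with one variable at each level underlie the Higman complete groups of Herfort and Hojka \cite{HH}.

Call a subgroup $B$ of a locally free group $L$ \emph{pure} if $B\cap K$ is a free factor of $K$ for every finitely generated $K\le L$. A directed family of free factors of such a $K$ has a largest member. In particular, directed unions of pure subgroups are pure.

\begin{lemma}\label{pure}
Let $L$ be locally free and let $B\le L$ be pure.
\begin{enumerate}
\item If $X\subseteq L$ is finite, then $\langle B,X\rangle=B*F$ with $F$ free of finite rank.
\item Every countable subset of $L$ lies in a countable pure subgroup.
\item Every countable subset of $L$ lies in a countable subgroup $M$ such that $\langle B,M\rangle$ is pure.
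\end{enumerate}
\end{lemma}

\begin{proof}
(1) For finitely generated $B_0\le B$, the group $K=\langle B_0,X\rangle$ splits as $(K\cap B)*F$. Choose $B_0$ so that $F$ has least rank. Any larger group $K'$ of this form is generated by $K'\cap B$ and $F$, and its rank is at least the sum of their ranks. By the Hopf property $K'=(K'\cap B)*F$. Now take the union.

(2) Following \cite{Ta}, call an inclusion $C\le D$ of finitely generated subgroups \emph{algebraic} if $C$ lies in no proper free factor of $D$. The least free factor of $K$ containing $C$ is algebraic over $C$. So a subgroup is pure if it contains all algebraic extensions of its finitely generated subgroups. It suffices to show that each $C$ has only countably many.

Otherwise, for some $r$, the set $Z$ of $r$-tuples generating an algebraic extension of $C$ is uncountable. The group $L$ embeds in an ultrapower of $F_2$, hence in $\mathrm{SL}_2(k)$ for an algebraically closed field $k$. Let $W\subseteq k^{4r}$ be a minimal Zariski closed set with $W\cap Z$ uncountable. It is irreducible of positive dimension. Take a countable algebraically closed subfield $k_0$ over which $W$ and the matrices of $C$ are defined.

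By minimality, all but countably many points of $W\cap Z$ are generic over any given countable extension of $k_0$. Choose $d\in W\cap Z$ generic over $k_0$, and $d'\in W\cap Z$ generic over $k_0(d)$. Both $(d,d')$ and $(d',d)$ are generic in $W\times W$. Hence an involution of the free group $\langle d,d'\rangle$ exchanges $d$ with $d'$ and fixes $C$ pointwise. The fixed subgroup of a finite order automorphism of a free group is a free factor \cite{DS}. This factor meets $\langle d\rangle$ in a free factor containing $C$, so it contains $\langle d\rangle$. Thus $d=d'$, which is absurd.

(3) For $S\le L$ let $J(L,S)$ be the kernel of the augmentation $\Z[L/S]\to\Z$. This $\Z L$-module represents the derivations of $L$ vanishing on $S$, and the universal such derivation has kernel $S$. We claim that $S$ is pure if and only if $J(L,S)$ is flat.

If $S$ is pure, $J(L,S)$ is the direct limit of the free modules $\Z L\otimes_{\Z K}J(K,K\cap S)$, so it is flat. Conversely suppose it is flat, and let $C\le K\cap S$ with $C$ and $K$ finitely generated. The map to $J(L,S)$ from the finitely presented module $\Z L\otimes_{\Z K}J(K,C)$ factors through a free module. This gives a derivation $\delta$ from $K$ to a free $\Z K$-module with $C\le\ker\delta\le S$. By the almost stability theorem \cite[III.8.5]{DD}, the kernel of a derivation into a free module is a vertex stabilizer for an action on a tree with finite edge stabilizers. So $\ker\delta$ is a free factor of $K$. Thus $K\cap S$ contains the least free factor containing any such $C$, and the claim follows.

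By (1) the double $L_2=L*_B\overline L$ is locally free. Applying (2) countably many times, we find a countable $M\le L$, containing the given set, such that $M_2=\langle M,\overline M\rangle$ is pure in $L_2$. Regard $\Z L$-modules as $\Z L_2$-modules through the folding map $L_2\to L$. A derivation of $L_2$ into such a module, vanishing on $M_2$, is a pair $(\delta_1,\delta_2)$ of derivations of $L$ which vanish on $M$ and agree on $B$. Passing to $(\delta_1,\delta_1-\delta_2)$ gives
$$\Z L\otimes_{\Z L_2}J(L_2,M_2)\cong J(L,M)\oplus J(L,\langle B,M\rangle).$$
The left side is flat, so $\langle B,M\rangle$ is pure.
\end{proof}

\begin{proposition}\label{notslender}
If $G\ne1$ and every telescopic system over $G$ has a solution in $G$, then $G$ is neither n- nor cm-slender.
\end{proposition}

\begin{proof}
Each $F_n$ is pure in $\Fh$, since $\pi_m$ embeds any finitely generated overgroup of $F_n$ in $F_m$ for large $m$. So $B_0=\bigcup_nF_n$ is pure. By Lemma \ref{pure} (3), $\Fh$ is the union of a continuous chain of pure subgroups $B_\xi$, with $B_{\xi+1}$ countably generated over $B_\xi$.

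Define $\phi$ on $B_0$ by sending every $a_n$ to one nontrivial element. By Lemma \ref{pure} (1), $B_{\xi+1}$ is an increasing union of groups $B_\xi*F(X_n)$ with $X_n$ finite. Extending $\phi$ from $B_\xi$ to $B_{\xi+1}$ therefore amounts to solving a telescopic system over $G$. So $\phi$ extends to $\Fh$. Both this extension and its restriction to $\HEG$ are test maps.
\end{proof}

We next need two lemmas on free products. Let $E$ be a torsion-free group acting on a tree $T$ with trivial edge stabilizers. Suppose $\Lambda\le E$ acts cocompactly on a subtree. Its \emph{Kurosh rank} $\kappa(\Lambda)$ is the number of nontrivial vertex groups of the quotient plus the first Betti number of the quotient graph.

A \emph{$\Lambda$-graph} will be a graph $Y$ with a cocompact $\Lambda$-action and an equivariant map to $T$ taking edges to edges. Let $c(Y)$ be the number of edge orbits minus the number of orbits of vertices with trivial stabilizer. An invariant cocompact subtree of $T$ has $c=\kappa(\Lambda)-1$.

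\begin{lemma}\label{fold}
A connected $\Lambda$-graph has $c(Y)\ge\kappa(\Lambda)-1$, with equality only if $Y$ is a tree.
\end{lemma}

\begin{proof}
We use Stallings folds. Two edges at a vertex with the same image in $T$ lie in different orbits. Folding them equivariantly removes one edge orbit and at most one orbit of vertices with trivial stabilizer. So $c$ does not increase.

If $c$ is unchanged, then the far endpoints $u,u'$ are distinct and one of them has trivial stabilizer. The pairs $\{\lambda u,\lambda u'\}$ then form a disjoint union of stars or of lines, so the fold is a homotopy equivalence. After finitely many folds $Y$ embeds in $T$.
\end{proof}

Call a non-elliptic $K\le E$ of finite Kurosh rank \emph{minimal} if $\kappa(\Lambda)\ge\kappa(K)$ for every $\Lambda$ generated by $K$ and finitely many elements. Part (2) below is a version for Kurosh rank of results of Baumslag \cite{Ba} and Louder \cite[Theorem 1.2, Corollary 1.5]{Lo}. As in \cite{Lo}, the proof shows that certain fibers are trees.

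\begin{lemma}\label{structure}
Let $K\le E$ be minimal.
\begin{enumerate}
\item If $x\in E\setminus K$, then $K\cap xKx^{-1}$ is elliptic or cyclic.
\item Let $\gamma_1,\dots,\gamma_s$, $s\geq1$, be hyperbolic and generate pairwise nonconjugate maximal cyclic subgroups of $K$. Suppose that each $\gamma_i$ is a proper power in $E$, or has as its axis an $E$-translate of the axis of another $\gamma_j$. Then for some $i$ we have $K=K_1*\langle\gamma\rangle$, where $\gamma$ is conjugate to $\gamma_i$, and where the elliptic subgroups of $K$ and the other $\gamma_j$ are conjugate into $K_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of an axis is cyclic, because $E$ is torsion-free and edge stabilizers are trivial. Take finitely many $x_i\in E$ and lines $A_i$, with $A_i$ the axis of an element of $K\cap x_iKx_i^{-1}$. Let $\Lambda$ be generated by $K$ and the $x_i$, and let $T_K$ be the minimal subtree of $K$.

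Form a bipartite graph $W$ as follows. Its \emph{nodes} are the cosets $\lambda K\in\Lambda/K$, each carrying the tree $\lambda T_K$, and the $\Lambda$-translates of the $A_i$, each carrying itself. Join $\lambda K$ to a line if that line is the axis of an element of $\lambda K\lambda^{-1}$. The graph $W$ is connected.

Let $Y_0$ be the disjoint union of the carried trees, so that $c(Y_0)=\kappa(K)-1$. Glue each line to its copies in the trees of adjacent cosets, obtaining a connected $\Lambda$-graph $Y$. For a vertex or edge $y$ of $Y$, the nodes whose trees contain a preimage of $y$ span a connected subgraph $W_y$. We claim that $W_e$ is a tree for every edge $e$.

For a vertex $v$, let $i(v)$ be the number of $\Lambda_v$-orbits of edges at $v$, less $2$ if $\Lambda_v=1$. The sum of $i(v)$ over the vertex orbits of a $\Lambda$-graph is $2c$. Fix a vertex $y$ of $Y$, and identify the nodes of $W_y$ with the preimages of $y$. Let $f$ be the number of $\Lambda_y$-orbits of nodes with trivial stabilizer in $\Lambda_y$; these include all the lines. Put $\epsilon=1$ if $\Lambda_y=1$, and $\epsilon=0$ otherwise.

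There is an invariant spanning forest $\mathcal F\subseteq W_y$ with $f-\epsilon$ orbits of edges. If $\Lambda_y=1$, take a spanning tree. If some nodes have nontrivial stabilizer, choose equivariantly at each other node the first edge of a shortest path to them. In the remaining case, lift a spanning tree of the quotient, add an edge joining the lift to a different translate, and take the orbit. This is a forest since $\Lambda_y$ is torsion-free.

Let $\mathcal D$ be the graph whose vertices are the edges of $Y_0$ at the preimages of $y$. Each edge of $\mathcal F$ gives two edges of $\mathcal D$, recording the two identifications made along its line. Since $\mathcal D$ immerses in $\mathcal F$, it is a forest. Each component maps to one edge of $Y$ at $y$, and so has trivial stabilizer. The number of orbits of components is therefore $\sum i(v)+2\epsilon$, summing over orbits of nodes. Hence $i(y)\le\sum i(v)$, and
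$$c(Y)\le c(Y_0)=\kappa(K)-1\le\kappa(\Lambda)-1\le c(Y).$$
Equality holds throughout. So the components of $\mathcal D$ correspond bijectively to the edges of $Y$ at $y$.

Color each edge of $W_y$ by the pair of edges of $Y$ at $y$ which lie on its line. By the bijection, its ends are joined by a path in $\mathcal F$ all of whose nodes contain this pair. That path has the same color. Thus the mod $2$ cycle space of $W_y$ is spanned by monochromatic cycles, and so every embedded cycle is monochromatic.

Now take an embedded cycle in $W_e$. Its lines all continue along the same edge $e'$ at an endpoint of $e$, so the cycle lies in $W_{e'}$. Repeating this in both directions shows that its lines coincide, which is impossible. This proves the claim. Each $W_e$ is also finite, since the preimages of $e$ lie in distinct orbits.

If (1) fails, then $K\cap xKx^{-1}$ contains hyperbolic elements with distinct axes sharing an edge. (If two axes share no edge, replace one element by the product.) These two lines, together with $K$ and $xK$, form a cycle in some $W_e$.

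For (2), let $A_i$ be the axis of $\gamma_i$. Choose $x_i\notin K$ with $x_i^{-1}A_i$ equal to some $A_j$, possibly $A_i$ itself. Keep only those edges of $W$ which are translates of the edges from $K$ to the $A_i$. Every line still has at least two neighbors. So in a finite tree $W_e$ containing a line, some coset has exactly one remaining neighbor. Hence some edge of $T_K$ lies on exactly one $K$-translate of the $A_i$. Its image in $K\backslash T_K$ is crossed once by one $\gamma_i$ and not at all by the others. Deleting this edge gives the splitting.
\end{proof}

Fix a nontrivial countable torsion-free group $G$. A \emph{$G$-group} is a group with a homomorphism from $G$. It is \emph{$G$-free} if it is $G*F$ with $F$ free of finite rank. Such a group acts on its Bass--Serre tree, with the conjugates of $G$ as vertex stabilizers and with trivial edge stabilizers.

A $G$-group $L$ is \emph{flat} if every $G$-homomorphism to $L$ from a finitely presented $G$-group factors through a $G$-free group. Flat groups contain $G$, and direct limits of flat groups are flat. Subsets of conjugates of $G$, and their elements, are called \emph{parabolic}.

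Given a finite $X\subseteq L$, consider the subgroups containing $X$ which are generated by $G$, by $j$ further conjugates of $G$, and by $m$ elements. Such a subgroup is \emph{tight} if it minimizes $j+m$ and, subject to this, $m$. The tight subgroups form a directed family with union $L$.

\begin{lemma}\label{tight}
Let $L$ be flat.
\begin{enumerate}
\item $L$ is a directed union of $G$-free subgroups.
\item A tight subgroup has the form $K=P_0*\dots*P_j*F_m$, where $P_0=G$ and the $P_i$ are conjugates of $G$. Each parabolic element of $K$ is conjugate in $K$ into some $P_i$. If $K\ne G$, then $K$ is minimal in all large $G$-free subgroups of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a finite $X$, take $r$ least with $X\subseteq\langle G,x_1,\dots,x_r\rangle$. Suppose the $x_i$ satisfy a relation over $G$. Lift them to elements $x_i'$ of a $G$-free group $E$ which satisfy the same relation, and put $\Lambda=\langle G,x_1',\dots,x_r'\rangle$.

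The group $\Lambda$ lies in a subgroup of $E$ generated by $G$ and $\kappa(\Lambda)-1$ elements, so $\kappa(\Lambda)-1\ge r$. The graph with vertices $\Lambda/G$ and edges from $\lambda G$ to $\lambda x_i'G$ becomes, after subdivision, a connected $\Lambda$-graph with $c=r$. By Lemma \ref{fold} it is a tree. So $\Lambda=G*F(x_1',\dots,x_r')$, and the relation is trivial.

(2) Let $E$ be a $G$-free subgroup containing $K$ and elements conjugating $G$ to the given $P_i$. Any $\Lambda$ of finite Kurosh rank with $K\le\Lambda\le E$ lies in a subgroup with parameters $j',m'$ satisfying $j'+m'=\kappa(\Lambda)-1$. So $\kappa(\Lambda)-1\ge j+m$.

On the other hand, the generators of $K$ give a connected $K$-graph with $c=j+m$, obtained by subdividing a graph with vertex set $\bigsqcup_iK/P_i$. By Lemma \ref{fold} it is a tree and $\kappa(K)=j+m+1$. This gives the splitting and minimality. For $\Lambda=K$ we have $m'\ge m$, so $j'\le j$. Hence $K$ has no vertex groups besides the conjugates of the $P_i$.
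\end{proof}

It follows that a flat group $L$ is torsion-free and that $G$ is malnormal in $L$. A nonparabolic element $u$ is hyperbolic in each $G$-free subgroup containing it. Its centralizer $C(u)$ is locally cyclic and malnormal, so its roots are unique. Call $L$ \emph{reduced} if all these centralizers are cyclic.

A conjugate of $G$ which meets a tight subgroup $K$ nontrivially is contained in $K$. So Lemma \ref{structure} (1) gives:
\begin{equation}\label{small}
\text{for }x\in L\setminus K,\text{ the group }K\cap xKx^{-1}\text{ is cyclic or a conjugate of }G.
\end{equation}

\begin{lemma}\label{control}
Let $L$ be flat.
\begin{enumerate}
\item $L$ has a flat reduced quotient.
\item If $L$ is reduced and $K$ is tight, then the set of $x\in L$ with $K\cap xKx^{-1}\ne1$ lies in a subgroup generated by $G$ and finitely many elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Zorn's lemma we may assume that $L$ has no proper flat quotient. Suppose $A=C(u)$ is not cyclic for some nonparabolic $u$. For tight $K\ni u$, the generator of $K\cap A$ is a proper power in $L$. By Lemma \ref{structure} (2) we have $K=K_1*\langle\gamma\rangle$, with $G\le K_1$ and $\gamma$ conjugate to this generator. Thus $K/\langle\!\langle K\cap A\rangle\!\rangle\cong K_1$, and $K_1$ lies in a $G$-free subgroup of $L$. The direct limit of these quotients is $L/\langle\!\langle A\rangle\!\rangle$, which is therefore flat. This is a contradiction.

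(2) Choose generators $\gamma$ representing the $K$-conjugacy classes of maximal cyclic nonparabolic subgroups of $K$. Call $\gamma$ \emph{special} if it is a proper power in $L$, or if $C(\gamma)$ is conjugate to $C(\gamma')$ for another representative $\gamma'$. Any finite set of special elements can be enlarged to one satisfying the hypothesis of Lemma \ref{structure} (2).

That lemma yields a homomorphism $K\to\Z$ which takes one $\gamma_i$ to $1$, and kills the others and all parabolic elements. Discard $\gamma_i$, and at most one more element in order to restore the hypothesis, and repeat. The homomorphisms obtained form a triangular system, so there are at most $m$ rounds. Hence there are at most $2m$ special elements.

Let $x\notin K$ and $K\cap xKx^{-1}\ne1$. Write $P_i=z_iGz_i^{-1}$. If the intersection is parabolic, malnormality gives $x\in Kz_iGz_{i'}^{-1}K$ for some $i,i'$. Otherwise some element of $KxK$ conjugates $C(\gamma')$ to $C(\gamma)$, with $\gamma$ and $\gamma'$ special. Such an element is unique up to $C(\gamma)$. It therefore suffices to adjoin to $K$ the $z_i$, generators of the $C(\gamma)$, and one conjugator for each conjugate pair.
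\end{proof}

From now on let $k_n=p(n+1)+1$. A \emph{tower} is a sequence $(h,y_0,y_1,\dots)$ with $h\ne1$ and $y_n=hy_{n+1}^{k_n}$ for all $n$. It lies in the kernel of a homomorphism $\chi$ to $\Z/p$ exactly when $\chi(h)=\chi(y_0)=0$.

\begin{lemma}\label{towers}
Let $L$ be flat and reduced.
\begin{enumerate}
\item In a nonparabolic tower, no $y_n$ is parabolic or a proper power in $L$.
\item Every homomorphism $\chi:G\to\Z/p$ extends to $L$ so that its kernel contains no nonparabolic tower.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $H_n=\langle h,y_n\rangle$. If some $H_n$ is parabolic, then so is the whole tower, since conjugates of $G$ are closed under roots. If $H_n$ is cyclic and nonparabolic, then the tower lies in $C(h)\cong\Z$, contrary to Lemma \ref{descent}. By the theorems of Kurosh and Grushko, $H_n$ is therefore free on $h,y_n$ and has Kurosh rank $2$ in any $G$-free overgroup. It is minimal there, since a group of Kurosh rank $1$ is elliptic or cyclic.

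In $H_{n+2}$ we have $y_n=h(hy_{n+2}^{k_{n+1}})^{k_n}$. This cyclic word contains $h^2$ exactly once, so it is not a proper power. Its Whitehead graph is connected with no cut vertex, so it lies in no proper free factor (Whitehead's lemma \cite{St}). Hence $y_n$ is not parabolic. By Lemma \ref{structure} (2) it is not a proper power in $L$.

(2) By compactness of $(\Z/p)^L$, it suffices to consider finitely many towers, and to define $\chi$ on a tight subgroup $K$ which contains a given finite set and the terms $h,y_0$ of these towers. By (1) and Lemma \ref{descent}, none of the towers lies in $K$.

For one of them, let $z=y_{n+1}$ be the first term outside $K$. By (1), $z$ generates $C(z)$. So $K\cap C(z)$ has a generator $\gamma$ which is a proper power in $L$, and $z^{k_n}=\gamma^a$ with $a$ dividing $k_n$. Apply Lemma \ref{structure} (2) repeatedly to the finitely many conjugacy classes of subgroups $\langle\gamma\rangle$ so obtained. This gives a triangular system of homomorphisms $K\to\Z$ which kill $G$. So we can extend $\chi$ to $K$ with all $\chi(\gamma)\neq0$. Then $\chi(h^{-1}y_n)\ne0$, and hence $\chi(h)$ and $\chi(y_0)$ do not both vanish.
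\end{proof}

Now fix $\chi:G\to\Z/p$. An \emph{admissible chain} is a chain $G=K_0=K_1\le K_2\le\cdots$, together with an extension of $\chi$ to its union $L$, such that:
\begin{itemize}
\item $L$ is flat and reduced, and each $K_n$ is tight in $L$;
\item if $x\in L$ and $K_n\cap xK_nx^{-1}\ne1$, then $x\in K_{n+1}$;
\item $\ker\chi$ contains no nonparabolic tower.
\end{itemize}
By Lemmas \ref{control} and \ref{towers}, every countable flat group has a quotient which is the union of an admissible chain. A telescopic system over $G$ is solved in the flat group $\varinjlim G*F(X_n)$. So it is solved in the union of some admissible chain.

By Lemma \ref{tight}, $K_n$ is a free product of finitely many copies of $G$ and a free group of finite rank. The inclusion $K_n\le K_{n+1}$ takes each copy of $G$ identically to a copy of $G$, followed by a conjugation. Thus each step of the chain, with $\chi$, is described by finitely many parameters from a countable set.

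The sequences of parameters which describe admissible chains form a Borel set. Indeed, the first two conditions involve only quantifiers over countable sets. By Lemma \ref{towers} (1) and uniqueness of roots, the third is equivalent to the following: for all $h\ne1$ and $y_0$ in $\ker\chi$, there is an $m$ such that no nonparabolic $y_1,\dots,y_m$ satisfy the first $m$ tower equations.

A Borel set is the projection of a closed set in a product with $\omega^\omega$ \cite{Ke}. So there is a countable rooted tree $\mathcal T$ without leaves, whose nodes at level $n$ are labeled by initial segments $(K_0,\dots,K_{n+1},\chi)$, and whose branches run through exactly the admissible chains, possibly with repetitions. For such a node $t$ write $K_t=K_n$ and $K_t^+=K_{n+1}$. Write $L_{\bb}$ for the union along a branch $\bb$.

Let $G^+$ be the tree product of the groups $K_t$, in which each $K_t$ is identified with its image in its children. This group is countable and torsion-free, and it contains every $L_\bb$. The homomorphism $\chi$ extends to it, and \emph{every telescopic system over $G$ has a solution in $G^+$}. It remains to control the towers in $G^+$.

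From now on $T$ is the Bass--Serre tree of $G^+$. Each vertex has a type $t\in\mathcal T$, and hence a level. Its stabilizer is identified with $K_t$ up to an inner automorphism.

\begin{lemma}\label{straighten}
\
\begin{enumerate}
\item If two tuples in $K_t$ are conjugate in $G^+$, then they are conjugate in $L_\bb$ for every branch $\bb$ through $t$.
\item If $H_0\le H_1\le\cdots$ are finitely generated elliptic subgroups of $G^+$, then their union embeds in some $L_\bb$ by a map which on each $H_n$ is a conjugation in $G^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility, finite tuples in $K_t$ are conjugate in $L_\bb$ if and only if they are conjugate in $K_t^+$. So this relation does not depend on the branch $\bb$ through $t$. The sets of classes form a system over $\mathcal T$ with injective transition maps. Each element of its colimit is represented at a unique lowest node.

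A tuple in $G^+$ fixing a vertex of $T$ determines an element of the colimit. This element does not depend on the vertex, because the fixed set is connected, and it is invariant under conjugation. This proves (1).

For (2), take generating tuples of the $H_n$, each extending the previous one. Their lowest nodes form a nondecreasing sequence, which lies on a branch $\bb$. Their representatives in $L_\bb$ extend one another up to conjugation in $L_\bb$. Conjugating them one at a time makes them extend one another exactly.
\end{proof}

In particular an element of $K_t$ is parabolic in $G^+$ if and only if it is parabolic in $L_\bb$. The subtrees $\Cyl(u)$ below are in the spirit of the cylinders of \cite{GL}.

\begin{lemma}\label{partition}
The subgroup $G$ is closed under roots in $G^+$. Moreover, each $x\in G^+\setminus\{1\}$ lies in a subgroup $Z(x)$ with the following properties.
\begin{enumerate}
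\item If $1\ne x'\in Z(x)$, then $Z(x')=Z(x)$. Hence $Z(x)$ is closed under roots.
\item Either $Z(x)$ has a free normal subgroup with torsion-free cyclic quotient, or it has a normal subgroup conjugate to $G$ with free quotient.
\item If $b$ is hyperbolic and $a\notin Z(b)$, then $\ell(ab^k)\ge(k-8)\ell(b)-2\ell(a)$ for all $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\ne g\in G$ fix a vertex of type $t$. We claim that $G$ fixes it too, and corresponds there to an $L_\bb$-conjugate of $G$ inside $K_t$. This follows by induction along the path from the base vertex. Going up an edge the stabilizer grows. Going down, we use that a tight subgroup contains each conjugate of $G$ which it meets nontrivially, and that the conjugator lies in $K_t^+$.

Thus $\Fix(g)=\Fix(G)$, and $G$ is malnormal in the stabilizer of each vertex of $\Fix(G)$. A root of $g$ is elliptic and fixes such a vertex, so it lies in $G$. Distinct conjugates of $G$ meet trivially, since $G$ is the stabilizer of the base vertex. Also the normalizer of $G$, modulo $G$, acts freely on $\Fix(G)$ and so is free.

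\emph{Elliptic elements.} For nontrivial elliptic $u,u'$ write $u\approx u'$ if they have a common nontrivial power or lie in one conjugate of $G$. This is an equivalence relation. Let $Z(u)$ be the stabilizer of the class of $u$ under conjugation. It preserves the subtree $\Cyl(u)=\bigcup_{m\geq1}\Fix(u^m)$, which depends only on the class. An elliptic $x\neq1$ in $Z(u)$ fixes a vertex of $\Cyl(u)$. By malnormality in $L_\bb$ it satisfies $x\approx u$. If $u$ is parabolic, then $Z(u)$ is the normalizer of a conjugate of $G$, and (2) holds.

Suppose $u$ is not parabolic. For nonparabolic $x\in K_t$ let $\rho(x)$ be the index of $\langle x\rangle$ in its centralizer in $L_\bb$. This centralizer lies in $K_t^+$, so $\rho(x)$ does not depend on $\bb$. Hence $\rho$ extends to a conjugation invariant function on the nonparabolic elliptic elements, with $\rho(x^i)=|i|\rho(x)$.

For elliptic $x\in Z(u)$ with $x^i=u^j$ and $i\neq0$, put $\theta(x)=j/i$. If $x\neq1$, this equals $\pm\rho(x)/\rho(u)$. Distinct powers of $u$ are not conjugate, by Lemma \ref{straighten} (1), so $\theta$ is invariant under conjugation in $Z(u)$. It is also an injective homomorphism on each vertex stabilizer for the action of $Z(u)$ on $\Cyl(u)$. By the graph of groups presentation, it extends to a homomorphism $Z(u)\to\frac1{\rho(u)}\Z$. The kernel acts freely on $\Cyl(u)$, which proves (2) for $Z(u)$.

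\emph{Hyperbolic elements.} A \emph{peak} is a reduced path of two edges which goes up a level and then down. By \eqref{small}, nontrivial elements fixing the same peak are equivalent. Let $b$ be hyperbolic with axis $A$, and put $\ell=\ell(b)$. Levels are periodic along $A$, so each segment of $A$ of length $2\ell$ contains a peak.

If $u\ne1$ fixes a segment of $A$ of length $3\ell$, then $u\approx bub^{-1}$. So $b\in Z(u)$, and $A\subseteq\Cyl(u)$. There is at most one class $u$ with $A\subseteq\Cyl(u)$, again because of the peaks. If there is one, put $Z(b)=Z(u)$. Otherwise let $Z(b)$ be the stabilizer of $A$, which then acts faithfully on $A$ and is cyclic. In both cases $Z(b)$ contains the stabilizer of $A$. Any hyperbolic element of a group $Z(u)$ has its axis in $\Cyl(u)$, so (1) and (2) follow.

\emph{Proof of} (3). Suppose $A\cap aA$ has length at least $4\ell$. For a suitable sign, $u=b^{-1}ab^{\pm1}a^{-1}$ fixes a segment of $A\cap aA$ of length $3\ell$. If $u=1$, then $aA=A$. Otherwise $A$ and $aA$ both lie in $\Cyl(u)$, so $a^{-1}ua\approx u$. In either case $a\in Z(b)$.

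So if $a\notin Z(b)$, the projections $I$ and $I'$ of $aA$ and $a^{-1}A$ to $A$ have length less than $4\ell$. Both come within $\ell(a)$ of a point of $A$ nearest to the axis or fixed set of $a$. Put $c=ab^k$. The lines $cA$ and $c^{-1}A$ project to $I$ and $b^{-k}I'$. The distance between these is at least $(k-8)\ell-2\ell(a)$, which we may assume is positive. Each edge $e$ of the gap separates $c^{-1}e$ from $ce$, so it lies on the axis of $c$. Since $c$ moves the whole gap into $cA$, the length of the gap is at most $\ell(c)$.
\end{proof}

Call $(G,\chi)$ \emph{good} if $\ker\chi$ contains no tower with $h=g^9$ for some $g\in G$.

\begin{lemma}\label{good}
If $(G,\chi)$ is good, then so is $(G^+,\chi)$.
\end{lemma}

\begin{proof}
Suppose a tower with $h=g^9$ lies in $\ker\chi\le G^+$. If some $y_n$ lies in $Z(h)$, then the whole tower does, by closure under roots. By Lemma \ref{partition} (2) and Lemma \ref{descent}, the tower then lies in a conjugate of $G$. So does $g$, and this contradicts goodness of $G$. Hence $y_n\notin Z(h)$ for all $n$.

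If $y_{n+1}$ is hyperbolic, then $h\notin Z(y_{n+1})$. For large $n$, Lemma \ref{partition} (3) then gives $\ell(y_n)>\ell(y_{n+1})$. So only finitely many $y_n$ are hyperbolic. If $g$ were hyperbolic, the same lemma would give
$$\ell(y_n)=\ell(y_{n+1}^{k_n}g^9)\ge\ell(g)>0$$
for large $n$. So $h$ is elliptic.

For large $n$, the elements $h$ and $y_{n+1}^{k_n}$ and their product $y_n$ are now all elliptic. Hence $\langle h,y_n\rangle$ fixes a vertex \cite[I.6.5]{Se}. By Lemma \ref{straighten} (2), the tower embeds in some $L_\bb$ by a map preserving $\chi$. Its image is parabolic, by admissibility. So $h$ and $y_0$ lie in one conjugate of $G$, contradicting $y_0\notin Z(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alephone}]
If $2^{\aleph_0}=\aleph_1$, the group $\Fh$ works by Theorem \ref{earring}. For the other case we make the following construction, which is itself valid in ZFC.

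Let $G_0=\Z$, with $\chi$ reduction modulo $p$. This is good by Lemma \ref{descent}. Put $G_{\alpha+1}=G_\alpha^+$ for $\alpha<\omega_1$, and take unions at limits. Each $G_\alpha$ is closed under roots in all later groups. So a tower with $g,y_0\in G_\alpha$ lies in $G_\alpha$, and goodness passes to limits. Hence $\Gamma=\bigcup_{\alpha<\omega_1}G_\alpha$ is torsion-free and good. It has cardinality $\aleph_1$, because $G_\alpha*\Z$ is flat and reduced and so embeds in $G_{\alpha+1}$ over $G_\alpha$.

A telescopic system over $\Gamma$ has its coefficients in some $G_\alpha$, and so has a solution in $G_{\alpha+1}$. By Proposition \ref{notslender}, $\Gamma$ is neither n- nor cm-slender.

The subgroup $N=\ker\chi$ has index $p$. Let $\phi$ be a test map to a subgroup of $N$ of cardinality less than $2^{\aleph_0}$. By (F3) there is $g\ne1$ with $g^9\in\phi(U)$ for every neighborhood $U$. Lemma \ref{diagonal} then produces a tower in $N$ with $h=g^9$, contrary to goodness. So every subgroup of $N$ of cardinality less than $2^{\aleph_0}$ is slender. If $\aleph_1<2^{\aleph_0}$, this includes $N$ itself, and (F2) completes the proof.
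\end{proof}

\begin{corollary}\label{quotients}
A group $Q$ is n-slender if and only if every torsion-free group having an n-slender normal subgroup with quotient $Q$ is n-slender. The same holds for cm-slenderness.
\end{corollary}

\begin{proof}
Both properties pass to extensions, since $\HEG^m\cong\HEG$ and open subgroups of completely metrizable groups are completely metrizable. For the converse, if $Q$ is torsion-free, use the trivial normal subgroup.

Otherwise $Q$ contains some $\Z/p$. Take a group $\Gamma$ and a subgroup $N$ as in the statement of Theorem \ref{alephone}. Extend $\Gamma\to\Gamma/N\le Q$ to a surjection $\Gamma*F\to Q$ with $F$ free. By the Kurosh theorem, the kernel is a free product of a free group and conjugates of $N$. It is slender by \cite{E,ConCor}, while $\Gamma*F$ is torsion-free and neither n- nor cm-slender.
\end{proof}

Condition (*) of \cite{CK} requires an integer $j\ge1$ with the following property. Each $g\ne1$ has a sequence $(p_m)$ such that the system $y_m=g^jy_{m+1}^{l_m}$ is unsolvable whenever each $l_m$ is a positive multiple of $p_m$.

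\begin{corollary}\label{star}
There is a countable group which is n-, cm-, and lcH-slender and does not satisfy (*).
\end{corollary}

\begin{proof}
The countable group $N\cap G_1$ from the proof of Theorem \ref{alephone} is slender. Let $g$ generate $N\cap G_0$. For any $j$ and $(p_m)$, take $l_m=p\,p_m$. The system $y_m=g^jy_{m+1}^{l_m}$ has a solution in $G_1$, and the equations force $\chi(y_m)=0$ for all $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} G. Baumslag, \emph{Residual nilpotence and relations in free groups}, J. Algebra 2 (1965), 271--282.

\bibitem{ConCor} G. R. Conner, S. M. Corson, \emph{A note on automatic continuity}, Proc. Amer. Math. Soc. 147 (2019), 1255--1268.

\bibitem{CCK} G. R. Conner, S. M. Corson, C. Kent, \emph{Homomorphisms from topological groups to inverse limits}, arXiv:2607.01411.

\bibitem{CK} S. M. Corson, I. Kazachkov, \emph{On preservation of automatic continuity}, arXiv:1901.09279.

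\bibitem{CV} S. M. Corson, O. Varghese, \emph{A Nunke type classification in the locally compact setting}, J. Algebra 563 (2020), 49--52.

\bibitem{DD} W. Dicks, M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Du} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961), 587--594.

\bibitem{DS} J. L. Dyer, G. P. Scott, \emph{Periodic automorphisms of free groups}, Comm. Algebra 3 (1975), 195--201.

\bibitem{E} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

\bibitem{GL} V. Guirardel, G. Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011), 977--1012.

\bibitem{HH} W. Herfort, W. Hojka, \emph{Cotorsion and wild homology}, Israel J. Math. 221 (2017), 275--290.

\bibitem{H} G. Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. 27 (1952), 73--81.

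\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Lo} L. Louder, \emph{Krull dimension for limit groups III: Scott complexity and adjoining roots to finitely generated groups}, arXiv:math/0612222.

\bibitem{Rh} A. H. Rhemtulla, \emph{A problem of bounded expressibility in free products}, Proc. Cambridge Philos. Soc. 64 (1968), 573--584.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{St} J. R. Stallings, \emph{Whitehead graphs on handlebodies}, in: Geometric group theory down under, de Gruyter, 1999, 317--330.

\bibitem{Ta} M. Takahasi, \emph{Note on chain conditions in free groups}, Osaka Math. J. 3 (1951), 221--225.

\end{thebibliography}

\end{document}
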